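\documentclass[10pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbf{A}}\newcommand{\bB}{\mathbf{B}}\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}\newcommand{\bG}{\mathbf{G}}\newcommand{\bI}{\mathbf{I}}
\newcommand{\bL}{\mathbf{L}}\newcommand{\bM}{\mathbf{M}}\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}\newcommand{\bQ}{\mathbf{Q}}\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}\newcommand{\bT}{\mathbf{T}}\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}\newcommand{\bX}{\mathbf{X}}\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}\newcommand{\bTh}{\mathbf{\Theta}}
\newcommand{\vb}{\mathbf{b}}\newcommand{\vc}{\mathbf{c}}\newcommand{\ve}{\mathbf{e}}
\newcommand{\vk}{\mathbf{k}}\newcommand{\vl}{\mathbf{l}}\newcommand{\vp}{\mathbf{p}}
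\newcommand{\vq}{\mathbf{q}}\newcommand{\vu}{\mathbf{u}}\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}\newcommand{\vy}{\mathbf{y}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\mat}[1]{\begin{bmatrix}#1\end{bmatrix}}
\newcommand{\ST}[1]{\left\{\begin{smallmatrix}#1\end{smallmatrix}\right\}}

\begin{document}

\title[Schlesinger evolution and its reductions]{A Direct Derivation of Discrete Schlesinger Evolution Equations and of Their Reductions to Difference Painlev\'e Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fuchsian systems, Schlesinger transformations, difference Painlev\'e equations}
\subjclass[2020]{34M55, 34M56, 14E07}

\begin{abstract}
We give a short proof, valid in every rank, of the evolution equations that Dzhamay and Takenawa obtained for elementary Schlesinger transformations of rank two. We then derive by hand their two reductions, to d-$P(A_2^{(1)*})$ and to d-$P(A_1^{(1)*})$, the second of which had been verified by computer algebra. Each half of either equation expresses the determinant of a triangular $2\times2$ matrix as the product of its diagonal entries. The Okamoto surfaces and translation vectors of the elementary transformations follow without computing these maps.
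\end{abstract}

\maketitle

\section{Introduction}

The characteristic indices of a Fuchsian system can be shifted by integers without affecting its monodromy. The gauge transformations that do this are called Schlesinger transformations \cite{JM81}. When the system has two accessory parameters, they generate second-order nonlinear recurrences, which one expects to find in Sakai's classification of discrete Painlev\'e equations \cite{Sak01}. Sakai asked for linear systems that produce the difference equations with symmetry $E_6^{(1)}$, $E_7^{(1)}$ and $E_8^{(1)}$ \cite{Sak07}, and Boalch identified them \cite{Boa09}. The first case had also been reached through linear difference equations by Arinkin and Borodin \cite{AB06}.

Dzhamay and Takenawa \cite{DT15}, continuing their work with Sakai \cite{DST13}, made the first two cases explicit. Their theorem \cite[Theorem~2.6]{DT15} describes how the eigenvectors of the residues evolve under an elementary transformation of rank two. They go on to express the standard equations d-$P(A_2^{(1)*})$ and d-$P(A_1^{(1)*})$ as compositions of elementary transformations, and to find the Okamoto surfaces and translation vectors of the elementary transformations. Their proof of the theorem builds the multiplier from two of rank one, splits the resulting projector in two ways, and solves for the new eigenvectors in turn. For the reductions they compute the maps in coordinates and resolve their indeterminacies, using computer algebra in the $E_7^{(1)}$ case.

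They later showed that in the $E_6^{(1)}$ case the elementary and the standard dynamics are conjugate \cite{DT18}. Mazzocco, Nefedova and Rubtsov \cite{MNR26} use the $E_6^{(1)}$ reduction and relate its coordinates to spectral ones. Matsumoto \cite{Mat26} identifies entire moduli spaces of parabolic connections with spaces of initial conditions by means of normal forms. That result is finer than the birational statements considered here, and it also covers $E_8^{(1)}$.

Our goal is to prove the theorem and the reductions of \cite{DT15} with much less computation. We use three observations.
\begin{enumerate}[(1)]
\item Each of the two residues whose indices change has an evident factorization $\hat\bB\hat\bC$ with $\hat\bC\hat\bB$ block triangular. Removing the off-diagonal block gives all the evolution equations at once, in any rank.
\item In both reductions, the system and its transform are encoded by the same $2\times2$ matrix polynomials. The Painlev\'e coordinates mark the points at which these become triangular, and the equations result from taking determinants there.
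\item Every other Schlesinger transformation commutes with the standard one. This alone forces it to be an isomorphism of Okamoto surfaces.
\end{enumerate}

Several ingredients are borrowed. Shearing and Lemma~\ref{lem:unique} are classical. Obtaining a discrete Painlev\'e equation from a determinant at a triangular point goes back to Jimbo and Sakai \cite{JS96}. Our $2\times2$ matrices are in the spirit of \cite{Bor04,AB06}, and Boalch \cite{Boa09} proposed taking the Mellin transform of the $E_7^{(1)}$ system, which is close to what we do. The vectors that characterize the coordinates are a form of Sklyanin's recipe \cite{Skl95}; compare \cite{MNR26,Mat26}. Observation (3) is modeled on the rigidity of Halphen surfaces \cite{Giz80,Mas17}. We use no result of \cite{DST13,DT15}. Section~\ref{sub:geometry} quotes two standard facts about the model surfaces, and the rest of the paper is self-contained.

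Section~\ref{sec:prelim} fixes the notation and proves the evolution equations. Section~\ref{sec:reductions} treats the reductions, and Section~\ref{sec:conclusion} is a summary.

\section{Preliminaries}\label{sec:prelim}

\subsection{Fuchsian Systems}
We consider $m\times m$ systems
\[
\frac{d\bY}{dz}=\bA(z)\bY,\qquad \bA(z)=\sum_{i=1}^n\frac{\bA_i}{z-z_i},\qquad \bA_\infty=-\sum_{i=1}^n\bA_i,
\]
with distinct poles and diagonalizable residues. The eigenvalues $\theta_i^j$ of the residues are the \emph{characteristic indices}, and their list is the \emph{Riemann scheme}. Their sum is zero (the \emph{Fuchs relation}). A scalar added to a matrix stands for that multiple of the identity.

\subsection{Schlesinger Transformations}
The substitution $\bar\bY=\bR(z)\bY$, with an invertible rational \emph{multiplier} $\bR$, replaces $\bA$ by
\begin{equation}\label{eq:gauge}
\bar\bA=\bR\bA\bR^{-1}+\frac{d\bR}{dz}\bR^{-1}.
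\end{equation}
It is a \emph{Schlesinger transformation} if the new system is Fuchsian and has no new poles. Such a transformation can be recognized by its effect on the indices.

\begin{lemma}\label{lem:unique}
Let two Fuchsian systems have the same Riemann scheme, in which no two indices at one point differ by a nonzero integer. Then any rational multiplier relating them is constant.
\end{lemma}

\begin{proof}
At any point of $\mathbb P^1$, let $\bR_k\zeta^k$ be the leading term of $\bR$ in a local coordinate $\zeta$. Let $\bA_*$ and $\bar\bA_*$ be the two residues there, possibly zero. By \eqref{eq:gauge}, $\bar\bA_*\bR_k-\bR_k\bA_*=k\bR_k$. So $k$ is a difference of an eigenvalue of $\bar\bA_*$ and one of $\bA_*$, and hence $k=0$. Thus $\bR$ has no poles.
\end{proof}

\subsection{The Decomposition Space}
Let $\bTh_i$ be the diagonal matrix of the nonzero eigenvalues of $\bA_i$, repetitions allowed. The \emph{decomposition space} $(\mathcal B\times\mathcal C)_{\bTh}$ consists of the factorizations
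\[
\bA_i=\bB_i\bC_i,\qquad \bC_i\bB_i=\bTh_i\qquad(i=1,\dots,n),
\]
with $\bA_\infty$ in a prescribed conjugacy class. The columns $\vb_{i,j}$ of $\bB_i$ and the rows $\vc_i^j$ of $\bC_i$ are eigenvectors of $\bA_i$. (We omit the daggers that mark rows in \cite{DT15}.) Any pair $(\vb_{i,j},\vc_i^j)$ may be rescaled to $(\vb_{i,j}/c,\,c\,\vc_i^j)$ with $c\ne0$.

\subsection{Schlesinger Dynamic on the Decomposition Space}

\subsubsection{Arbitrary Rank}
Fix two finite poles $z_\alpha\ne z_\beta$ and choose $r$ nonzero indices at each, numbered $1,\dots,r$. A prime marks the corresponding part of $\bB_i$, $\bC_i$ or $\bTh_i$, and a double prime marks the rest. Assume that $\bC_\alpha'\bB_\beta'$ is invertible, and put
\[
\bU=\bB_\beta'(\bC_\alpha'\bB_\beta')^{-1},\qquad \bV=(\bC_\alpha'\bB_\beta')^{-1}\bC_\alpha',\qquad
\bP=\bU\bC_\alpha'=\bB_\beta'\bV,\qquad \bQ=\bI-\bP .
\]
Thus $\bP$ is the projector onto $\im\bB_\beta'$ along $\operatorname{Ker}\bC_\alpha'$. Let $\vu_k$ be the columns of $\bU$ and $\vv^k$ the rows of $\bV$, and put
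\[
\bR(z)=\bI+\frac{z_\alpha-z_\beta}{z-z_\alpha}\bP,\qquad
\bS_\alpha=\sum_{i\ne\alpha}\frac{z_\beta-z_\alpha}{z_i-z_\alpha}\bA_i,\qquad
\bS_\beta=\sum_{i\ne\beta}\frac{z_\alpha-z_\beta}{z_i-z_\beta}\bA_i .
\]

\begin{theorem}\label{thm:main}
We have $\bP\bA_\alpha\bQ=\bQ\bA_\beta\bP=\mathbf 0$, and $\bR$ defines a Schlesinger transformation. It lowers $\theta_\alpha^1,\dots,\theta_\alpha^r$ by one, raises $\theta_\beta^1,\dots,\theta_\beta^r$ by one, and preserves $\bA_\infty$ and all other indices. Whenever their denominators are nonzero, the following equations, in which $k\le r<j$, lift it to a map $(\mathcal B\times\mathcal C)_{\bTh}\to(\mathcal B\times\mathcal C)_{\bar\bTh}$.
\begin{enumerate}[(i)]
\item Transformation vectors: $\bar\vb_{\alpha,k}=\vu_k$ and $\bar\vc_\beta^k=\vv^k$.
\item Generic indices: $\bar\vb_{\beta,j}=\bQ\vb_{\beta,j}$ and $\bar\vc_\alpha^j=\vc_\alpha^j\bQ$; for $i\ne\alpha,\beta$, $\bar\bB_i=\bR(z_i)\bB_i$ and $\bar\bC_i=\bC_i\bR(z_i)^{-1}$.
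\item Special indices:
\begin{align*}
\bar\vb_{\alpha,j}&=\Bigl(\bI-\sum_{k\le r}\frac{\vu_k\vc_\alpha^k\,\bS_\alpha}{\theta_\alpha^k-\theta_\alpha^j-1}\Bigr)\vb_{\alpha,j},&
\bar\vc_\alpha^k&=\vc_\alpha^k\Bigl(\theta_\alpha^k-1+\bS_\alpha\Bigl(\bI+\sum_{j>r}\frac{\vb_{\alpha,j}\vc_\alpha^j}{\theta_\alpha^k-\theta_\alpha^j-1}\Bigr)\bQ\Bigr),\\
\bar\vc_\beta^j&=\vc_\beta^j\Bigl(\bI-\sum_{k\le r}\frac{\bS_\beta\,\vb_{\beta,k}\vv^k}{\theta_\beta^k-\theta_\beta^j+1}\Bigr),&
\bar\vb_{\beta,k}&=\Bigl(\theta_\beta^k+1+\bQ\Bigl(\bI+\sum_{j>r}\frac{\vb_{\beta,j}\vc_\beta^j}{\theta_\beta^k-\theta_\beta^j+1}\Bigr)\bS_\beta\Bigr)\vb_{\beta,k}.
\end{align*}
\end{enumerate}
\end{theorem}

\begin{proof}
The definitions and $\bC_i\bB_i=\bTh_i$ give
\begin{equation}\label{eq:rules}
\begin{gathered}
\bC_\alpha'\bU=\bV\bB_\beta'=\bI,\qquad \bQ\bU=\bQ\bB_\beta'=\mathbf 0,\qquad \bV\bQ=\bC_\alpha'\bQ=\mathbf 0,\\
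\bQ\bB_\alpha''=\bB_\alpha'',\qquad \bC_\beta''\bQ=\bC_\beta'',\qquad
\bP\bA_\alpha=\bU\bTh_\alpha'\bC_\alpha',\qquad \bA_\beta\bP=\bB_\beta'\bTh_\beta'\bV .
\end{gathered}
\end{equation}
In particular $\bP\bA_\alpha\bQ=\bQ\bA_\beta\bP=\mathbf 0$. With $\tau=(z-z_\beta)/(z-z_\alpha)$ we have $\bR^{\pm1}=\bQ+\tau^{\pm1}\bP$, so \eqref{eq:gauge} reads
\[
\bar\bA=\bP\bA\bP+\bQ\bA\bQ+\tau\,\bP\bA\bQ+\tau^{-1}\bQ\bA\bP+\Bigl(\frac1{z-z_\beta}-\frac1{z-z_\alpha}\Bigr)\bP .
\]
Since $\bP\bA\bQ$ is regular at $z_\alpha$ and $\bQ\bA\bP$ is regular at $z_\beta$, all poles are simple. At infinity $\bar\bA=\bA+O(z^{-2})$. For $i\ne\alpha,\beta$ the residue is $\bR(z_i)\bA_i\bR(z_i)^{-1}$, which settles these $i$. The other two residues are
\begin{align*}
\bar\bA_\alpha&=\bP\bA_\alpha-\bP+\bP\bS_\alpha\bQ+\bA_\alpha\bQ
=\mat{\bU&\bB_\alpha''}\mat{(\bTh_\alpha'-1)\bC_\alpha'+\bC_\alpha'\bS_\alpha\bQ\\ \bC_\alpha''\bQ}=:\hat\bB_\alpha\hat\bC_\alpha,\\
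\bar\bA_\beta&=\bA_\beta\bP+\bP+\bQ\bS_\beta\bP+\bQ\bA_\beta
=\mat{\bB_\beta'(\bTh_\beta'+1)+\bQ\bS_\beta\bB_\beta'&\ \bQ\bB_\beta''}\mat{\bV\\ \bC_\beta''}=:\hat\bB_\beta\hat\bC_\beta .
\end{align*}
By \eqref{eq:rules}, the products in the opposite order are block triangular:
\[
\hat\bC_\alpha\hat\bB_\alpha=\mat{\bTh_\alpha'-1&\bC_\alpha'\bS_\alpha\bB_\alpha''\\ \mathbf 0&\bTh_\alpha''},\qquad
\hat\bC_\beta\hat\bB_\beta=\mat{\bTh_\beta'+1&\mathbf 0\\ \bC_\beta''\bS_\beta\bB_\beta'&\bTh_\beta''}.
\]
This gives the new indices. Moreover, $\bT_i^{-1}\hat\bC_i\hat\bB_i\bT_i=\bar\bTh_i$ for
\[
\bT_\alpha=\mat{\bI&-\bX\\ \mathbf 0&\bI},\quad X_{kj}=\frac{\vc_\alpha^k\bS_\alpha\vb_{\alpha,j}}{\theta_\alpha^k-\theta_\alpha^j-1},\qquad
\bT_\beta=\mat{\bI&\mathbf 0\\ \bZ&\bI},\quad Z_{jk}=\frac{\vc_\beta^j\bS_\beta\vb_{\beta,k}}{\theta_\beta^k-\theta_\beta^j+1}.
\]
So for $i=\alpha,\beta$ we may take $\bar\bB_i=\hat\bB_i\bT_i$ and $\bar\bC_i=\bT_i^{-1}\hat\bC_i$. Their columns and rows are the vectors in (i)--(iii).
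\end{proof}

We call this transformation \emph{elementary of rank $r$}. Its symbol lists the lowered indices under $\alpha$ and the raised ones under $\beta$, as in $\ST{\alpha&\beta\\ \mu&\nu}$. It is invertible: by (i), exchanging $\alpha$ and $\beta$ for the new system gives the same projector, and hence the multiplier $\bR^{-1}$.

\subsubsection{Rank Two}
To recover the form of the theorem given in \cite{DT15}, let $r=2$ and $k'=3-k$. That statement uses the quantities
\[
\bP_k=\frac{\vb_{\beta,k}\vc_\alpha^k}{\vc_\alpha^k\vb_{\beta,k}},\qquad \bQ_k=\bI-\bP_k,\qquad \nu_k=\vc_\alpha^k\bQ_{k'}\vb_{\beta,k}\neq0 .
\]
The two vectors $\bQ_{k'}\vb_{\beta,k}/\nu_k$ lie in $\im\bB_\beta'$ and are dual to $\vc_\alpha^1,\vc_\alpha^2$. So $\bC_\alpha'\bB_\beta'$ is invertible and these vectors are the $\vu_k$. Likewise $\vv^k=\vc_\alpha^k\bQ_{k'}/\nu_k$. The projectors $\mathcal P_k$, $\tilde{\mathcal P}_k$ and $\mathcal P$ of \cite{DT15} are therefore $\vu_k\vc_\alpha^k$, $\vb_{\beta,k}\vv^k$ and $\bP$.

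Now take arbitrary nonzero constants $c_i^j$. Rescale the new pairs numbered $(\alpha,k)$ with $c=c_\alpha^k/\nu_k$, those numbered $(\beta,k)$ with $c=c_\beta^k\nu_k$, and the others with $c=c_i^j$. Then Theorem~\ref{thm:main} becomes \cite[Theorem~2.6]{DT15}, apart from a misprint there: in the formula for $\bar\vb_{\beta,k}$, the index $\theta_\beta^1$ should be $\theta_\beta^k$. The case $r=1$ gives the equations of \cite{DST13} in the same way.

\section{Reductions from Schlesinger Transformations to Difference Painlev\'e Equations}\label{sec:reductions}

As in \cite{DT15}, the reductions concern general systems up to conjugation, and equalities of maps are equalities of rational functions. We take the indices to be very general, that is, outside a countable union of hypersurfaces. When the indices are left free, the systems of each type below form an irreducible variety, so we may impose any nonempty Zariski open condition. We need two standard facts of linear algebra, the second being pole placement from control theory.

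\begin{lemma}\label{lem:linear}
\begin{enumerate}[(a)]
\item Let $\bT$ be a $2\times2$ matrix, and let a nonzero column $\ve$ and a nonzero row $\eta$ satisfy $\bT\ve=\kappa\ve$ and $\eta\ve=0$. Then $\eta\bT=\kappa'\eta$ for some $\kappa'$, and $\det\bT=\kappa\kappa'$.
\item Suppose that no eigenvector of an $m\times m$ matrix $\bT$ has last coordinate zero. As the last column of $\bT$ varies, the characteristic polynomial defines an affine bijection from $\mathbb C^m$ to the monic polynomials of degree $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), $\bT$ is triangular in a basis starting with $\ve$. In (b), adding $\vu$ to the last column subtracts from $\det(s-\bT)$ the last coordinate of $\operatorname{adj}(s-\bT)\vu$. If this vanishes for all $s$, then every $\bT^k\vu$ has last coordinate zero. These vectors span an invariant subspace containing no eigenvector, so $\vu=\mathbf 0$.
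\end{proof}

\subsection{Reduction to the equation of type d-$P(A_2^{(1)*})$}

\subsubsection{Model Example}
The standard equation \cite{GRO03,Sak07} is the map $\varphi:(f,g)\mapsto(\bar f,\bar g)$ given by
\begin{equation}\label{eq:E6}
(f+g)(\bar f+g)=\frac{\prod_{i=1}^4(g+b_i)}{(g-b_5)(g-b_6)},\qquad
(\bar f+g)(\bar f+\bar g)=\frac{\prod_{i=1}^4(\bar f-b_i)}{(\bar f+b_7-\delta)(\bar f+b_8-\delta)},
\end{equation}
where $\delta=b_1+\dots+b_8$. One step adds $\delta$ to $b_5,b_6$, subtracts it from $b_7,b_8$, and fixes $b_1,\dots,b_4$.

\subsubsection{Schlesinger Transformations}
Consider $3\times3$ systems of spectral type $111,111,111$, with indices $(\theta_i^1,\theta_i^2,0)$ at $z_i$ for $i=1,2$, and $(\theta_3^1,\theta_3^2,\theta_3^3)$ at infinity. Up to adding scalars, any two of the residues can be chosen independently, so their eigenvectors are in general position. Taking $\vb_{1,1},\vb_{1,2},\vb_{2,1},\vb_{2,2}$ as the standard projective frame gives the unique normal form
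\[
\bA_1=\mat{\theta_1^1&0&*\\0&\theta_1^2&*\\0&0&0},\qquad
\bA_2=\mat{0&1\\0&1\\1&1}\mat{-x-\theta_2^1&x&\theta_2^1\\ \theta_2^2-y&y&0}.
\]
By Lemma~\ref{lem:linear}(b) for $\bA_1+\bA_2$, the indices at infinity are attained by exactly one last column of $\bA_1$. Its last entry is zero by the Fuchs relation. So $(x,y)$ are birational coordinates. The parameters and coordinates used in \cite{DT15} are
\begin{gather*}
b_i=\theta_1^2+\theta_3^i\ \ (i\le3),\qquad b_4=0,\qquad b_5=\theta_2^1,\qquad b_6=\theta_2^2,\qquad b_7=\theta_1^1-\theta_1^2,\qquad b_8=-\theta_1^2-1,\\
f=\frac{b_7(x+y)}{b_5-b_6},\qquad g=\frac{b_6x+b_5y}{x+y+b_5-b_6}.
\end{gather*}
Here $\delta=-1$, and the inverse change is $b_7x=b_5f-g(f+b_7)$, $b_7y=g(f+b_7)-b_6f$. Hence $\bA_1-\theta_1^2+f$ and $\bA_2$ send $\vw=(f,f+b_7,0)^t$ to $f$ times and $g$ times the vector $(f+b_7)(1,1,0)^t$, respectively. All we shall use about the coordinates is the consequence
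\begin{equation}\label{eq:w}
\bigl(fg+g(\bA_1-\theta_1^2)-f\bA_2\bigr)\vw=\mathbf 0\qquad\text{for some nonzero }\vw\in\im\bA_1 .
\end{equation}

Let $\Sigma$ be the scalar gauge transformation with factor $(z-z_1)^{-\theta_1^1}$, after which the indices at $z_1$ are ordered as $(-\theta_1^1,\theta_1^2-\theta_1^1,0)$. It is called $\Sigma_1(1,3)$ in \cite{DT15}.

\subsubsection{Reduction to the standard form}

\begin{theorem}\label{thm:E6}
In the coordinates $(f,g)$, the transformation $\Sigma\circ\ST{2&1\\2&1}\circ\Sigma\circ\ST{2&1\\1&1}$ is the map \eqref{eq:E6}.
\end{theorem}

\begin{proof}
The composition lowers $\theta_1^2,\theta_2^1,\theta_2^2$ by one, raises each $\theta_3^i$ by one, and fixes $\theta_1^1$. This is the required action on the $b_i$. Its two scalar factors multiply to $(z-z_1)^{-1}$, so its multiplier is rational. In the splitting $\mathbb C^3=\operatorname{Ker}\bA_2\oplus\im(\bA_1-\theta_1^2)$ we have
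\[
\bA_1-\theta_1^2=\mat{0&\mathbf 0\\ \vp&\bL},\qquad \bA_2=\mat{0&\vq\\ \mathbf 0&\bM},
\]
where $\bL$ has eigenvalues $b_7,b_8+1$ and $\bM$ has eigenvalues $b_5,b_6$. The multiplier $\operatorname{diag}(z-z_1,z-z_2,z-z_2)^{-1}$ gives
\[
\bar\bA_1-(\theta_1^2-1)=\mat{0&\vq\\ \mathbf 0&\bL+1},\qquad \bar\bA_2=\mat{0&\mathbf 0\\ \vp&\bM-1},\qquad \bar\bA_\infty=\bA_\infty+1 .
\]
The indices have shifted in the same way, so by Lemma~\ref{lem:unique} this is our transformation. Put $\bF(s,t)=st+t\bL-s\bM+\vp\vq$. Taking a Schur complement, we get
\begin{equation}\label{eq:det6}
\det\bF(-t,t)=t\det(t+\theta_1^2-\bA_1-\bA_2)=\prod_{i=1}^4(t+b_i).
\end{equation}
Choose a nonzero column $\ve$ and a nonzero row $\eta$ with $\bL\ve=b_7\ve$ and $\eta\ve=0$. Then $\eta\bL=(b_8+1)\eta$.

Write $\vw=(w_0,\vw')$ in \eqref{eq:w}, and similarly for the new system. Eliminating $w_0=\vq\vw'/g$ and $\bar w_0=-\vq\bar\vw'/\bar f$ gives
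\[
\bF(f,g)\vw'=\mathbf 0,\qquad \bigl(\bF(\bar f,\bar g)+\bar f+\bar g\bigr)\bar\vw'=\mathbf 0,
\]
with $\vw'$ and $\bar\vw'$ nonzero. Since $\vw\in\im\bA_1$, the vector $(\bA_1-\theta_1^2)\vw$ lies in the $\theta_1^1$-eigenspace, which is spanned by $(0,\ve)$. By \eqref{eq:w} we may therefore scale $\vw$ so that $(g-\bM)\vw'=\ve$. Since $\bar\vw\in\im\bar\bA_1$, we have $\bar\vw'\in\im(\bL+\theta_1^2)=\mathbb C\ve$. As $\bF$ is affine in each variable, it follows that
\[
\bF(s,g)\vw'=(s-f)\ve,\qquad \bF(\bar f,t)\ve=\bigl((t-\bar g)(\bar f+b_7)-\bar f-\bar g\bigr)\ve .
\]
Thus $\eta\bF(\bar f,g)$ annihilates $\vw'$ and $\ve$. These are independent, because in general $\ve$ is not an eigenvector of $\bM$. So $\eta\bF(\bar f,g)=\mathbf 0$, and
\[
\eta\bF(s,g)=(s-\bar f)\,\eta(g-\bM),\qquad \eta\bF(\bar f,t)=(t-g)(\bar f+b_8+1)\,\eta .
\]
Lemma~\ref{lem:linear}(a), applied to $\bF(-g,g)(g-\bM)^{-1}$ and to $\bF(\bar f,-\bar f)$, now gives
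\[
\frac{\det\bF(-g,g)}{(g-b_5)(g-b_6)}=(f+g)(\bar f+g),\qquad
\det\bF(\bar f,-\bar f)=(\bar f+\bar g)(\bar f+b_7+1)\,(\bar f+g)(\bar f+b_8+1).
\]
By \eqref{eq:det6}, these are the equations \eqref{eq:E6}.
\end{proof}

\subsection{Reduction to the equation of type d-$P(A_1^{(1)*})$}

\subsubsection{Model Example}
Here the standard map $\varphi$ \cite{GRO03,Sak07} is given by
\begin{equation}\label{eq:E7}
\begin{aligned}
\frac{(g+f-2b)(g+\bar f-b-\bar b)}{(g+f)(g+\bar f)}&=\frac{\prod_{i=1}^4(g-b+b_i)}{\prod_{i=5}^8(g-b_i)},\\
\frac{(g+\bar f-b-\bar b)(\bar g+\bar f-2\bar b)}{(g+\bar f)(\bar g+\bar f)}&=\frac{\prod_{i=1}^4(\bar f-\bar b-b_i)}{\prod_{i=5}^8(\bar f+b_i)}.
\end{aligned}
\end{equation}
The $b_i$ are fixed, and $\bar b=b-\delta$ with $\delta=b_1+\dots+b_8$.

\subsubsection{Schlesinger Transformations}
Consider $4\times4$ systems of spectral type $1111,1111,22$ with $\bA_1+\bA_2+\bA_3=\mathbf 0$. The indices at $z_1,z_2,z_3$ are $(\theta_1^1,\theta_1^2,\theta_1^3,0)$, $(\theta_2^1,\dots,\theta_2^4)$ and $(\theta_3,\theta_3,0,0)$.

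Up to adding scalars, $\bA_3$ and either other residue can be chosen independently, so their eigenspaces are in general position. Also $\vc\vb\ne0$ for a left eigenvector $\vc$ of $\bA_1$ and a right eigenvector $\vb$ of $\bA_2$. Indeed, $\vc\bA_3\vb=-\vc(\bA_1+\bA_2)\vb$ is a multiple of $\vc\vb$. It is not identically zero, because $\vb$ tends to an eigenvector of $\bA_1$ as $\bA_3$ is scaled to zero.

Taking $\vb_{1,1},\vb_{1,2},\vb_{1,3},\bA_3\vb_{1,1},\bA_3\vb_{1,2}$ as the standard projective frame gives
\[
\bA_1=\mat{\theta_1^1&0&0&*\\0&\theta_1^2&0&*\\0&0&\theta_1^3&*\\0&0&0&0},\qquad
\bA_3=\mat{0&1\\0&1\\0&1\\1&1}\mat{-x-\theta_3&0&x&\theta_3\\0&\theta_3-y&y&0}.
\]
As before, Lemma~\ref{lem:linear}(b) for $\bA_1+\bA_3$ shows that $(x,y)$ are birational coordinates. Following \cite{DT15}, put
\[
2b=\theta_3,\qquad b_i=\theta_2^i+b\ \ (i\le4),\qquad (b_5,b_6,b_7,b_8)=(\theta_1^1,\theta_1^2,\theta_1^3,-1),
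\]
so that $\delta=-1$, and define $f$ and $g$ by
\begin{align*}
(f+b_6)(b_5-b_7)x+(f+b_5)(b_6-b_7)y&=0,\\
(g-b_6)(b_5-b_7)(x+\theta_3)+(g-b_5)(b_6-b_7)(y-\theta_3)&=0 .
\end{align*}
The inverse change is
\[
x=\frac{\theta_3(f+b_5)(b_7-g)}{(b_5-b_7)(f+g)},\qquad\text{equivalently}\qquad x+\theta_3=\frac{\theta_3(f+b_7)(b_5-g)}{(b_5-b_7)(f+g)},
\]
together with the same formulas with $(-y,b_6)$ in place of $(x,b_5)$. Hence the nonzero vectors $\vk=\bigl(\frac{b_5+f}{b_5-g},\frac{b_6+f}{b_6-g},\frac{b_7+f}{b_7-g},0\bigr)^t$ and $\vl=(1,1,1,0)^t$ satisfy
\begin{equation}\label{eq:kl}
\vk\in\im\bA_1\cap\operatorname{Ker}\bA_3,\qquad \vl\in\im\bA_1\cap\im\bA_3,\qquad \bA_1(\vk-\vl)=g\vk+f\vl .
\end{equation}
Again, this is all we shall use about the coordinates.

\subsubsection{Reduction to the standard form}

\begin{theorem}\label{thm:E7}
In the coordinates $(f,g)$, the transformation $\ST{2&3\\3&1\\4&2}\circ\ST{2&3\\1&1\\2&2}$ is the map \eqref{eq:E7}.
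\end{theorem}

\begin{proof}
The composition lowers every $\theta_2^i$ by one and gives $\bar\theta_3=\theta_3+2$, which is the required action on the parameters. We first realize it in another way. A M\"obius change of $z$ does not affect the residues, so let $(z_1,z_2,z_3)=(0,\infty,1)$. In a suitable basis a general system has
\[
\bA_1=\mat{\bL&\bI\\ \bN&\bM},\qquad \bA_3=\mat{\mathbf 0&\mathbf 0\\ \mathbf 0&\theta_3\bI}
\]
with $2\times2$ blocks. Put $\bF(s)=(s-\bM)(s-\bL)-\bN$ and $\bG(s)=\bF(s)-\theta_3(s-\bL)$. Then
\begin{equation}\label{eq:det7}
\det\bF(s)=\det(s-\bA_1)=s\prod_{j=1}^3(s-\theta_1^j),\qquad \det\bG(s)=\det(s+\bA_2)=\prod_{i=1}^4(s+\theta_2^i).
\end{equation}
The polynomial $\bF(s)-\bG(s-1)$ is linear with leading coefficient $\bar\theta_3\bI$. So we can define $\bar\bL$, and then $\bar\bM$ and $\bar\bN$, by
\[
\bF(s)-\bG(s-1)=\bar\theta_3(s-\bar\bL),\qquad \bF(s)=(s-\bar\bL)(s-\bar\bM)-\bar\bN .
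\]
With $D=z\,d/dz$ and $\bY=(\vy_1,\vy_2)$, the system says that $\vy_2=(D-\bL)\vy_1$ and
\[
\bF(D)\vy_1=z\,\bG(D)\vy_1=\bG(D-1)(z\vy_1).
\]
Put $\bar\vy_1=(1-z)\vy_1$ and $\bar\vy_2=\bigl(D-\bar\bM-\frac{\bar\theta_3z}{z-1}\bigr)\bar\vy_1$. The last equation becomes $(D-\bar\bL)\bar\vy_2=\bar\bN\bar\vy_1$. Thus $\bY\mapsto(\bar\vy_1,\bar\vy_2)$ is a rational gauge transformation, block triangular with diagonal blocks $(1-z)\bI$, to the Fuchsian system with
\[
\bar\bA_1=\mat{\bar\bM&\bI\\ \bar\bN&\bar\bL},\qquad \bar\bA_3=\mat{\bar\theta_3\bI&\mathbf 0\\ \mathbf 0&\mathbf 0}.
\]
Here $\det(s-\bar\bA_1)=\det\bF(s)$ and $\det(s+\bar\bA_2)=\det\bG(s-1)$. By Lemma~\ref{lem:unique}, this is our transformation.

Write $\vk-\vl=(\vw_1,\vw_2)$ in \eqref{eq:kl}, and similarly for the new system. Then $\bA_1(\vw_1,\vw_2)=(g\vw_1,-f\vw_2)$ and $\bar\bA_1(\bar\vw_1,\bar\vw_2)=(-\bar f\bar\vw_1,\bar g\bar\vw_2)$. These equations give
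\begin{align*}
\bF(g)\vw_1&=(f+g)\vw_2,& \bG(g)\vw_1&=(f+g-\theta_3)\vw_2,\\
\bF(-\bar f)\bar\vw_1&=-(\bar f+\bar g)\bar\vw_2,& \bG(\theta_3+1-\bar f)\bar\vw_1&=-(\bar f+\bar g-\bar\theta_3)\bar\vw_2 .
\end{align*}
Let $\eta$ be a nonzero row with $\eta\bF(0)=\mathbf 0$. Then $\eta\bF(s)=s\phi(s)$, where $\phi(s)=\eta(s-\bL-\bM)$. The rows $(-\eta\bM,\eta)$ and $(-\eta\bar\bL,\eta)$ annihilate $\im\bA_1$ and $\im\bar\bA_1$, respectively. Applying them to $\vl$ and $\bar\vk$ gives $\eta\vw_2=\eta\bar\vw_2=0$. So Lemma~\ref{lem:linear}(a) applies to the matrices $\bG(t_a)\bF(s_a)^{-1}$, $a=1,2$, with
\[
(s_1,t_1,\kappa_1)=\Bigl(g,\ g,\ \frac{f+g-\theta_3}{f+g}\Bigr),\qquad
(s_2,t_2,\kappa_2)=\Bigl(-\bar f,\ \theta_3+1-\bar f,\ \frac{\bar f+\bar g-\bar\theta_3}{\bar f+\bar g}\Bigr).
\]
Writing the second eigenvalue as $\rho_a/s_a$ and using \eqref{eq:det7}, we get
\begin{equation}\label{eq:rho}
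\eta\bG(t_a)=\rho_a\phi(s_a),\qquad \kappa_a\rho_a=\frac{\prod_{i=1}^4(t_a+\theta_2^i)}{\prod_{j=1}^3(s_a-\theta_1^j)} .
\end{equation}
It remains to find $\rho_a$. Since $\bG(t)=t^2-(\bL+\bM+\theta_3)t+\bG(0)$, subtracting the two cases of the first equation gives
\[
\rho_1\phi(g)-\rho_2\phi(-\bar f)=\Delta\,\phi(g+1-\bar f),\qquad \Delta=t_1-t_2=g+\bar f-b-\bar b .
\]
In general $\eta$ and $\eta(\bL+\bM)$ are independent. Hence $\rho_1-\rho_2=\Delta$ and $g\rho_1+\bar f\rho_2=\Delta(g+1-\bar f)$, that is,
\[
\rho_1=\frac{\Delta\,(g+1)}{g+\bar f},\qquad \rho_2=\frac{\Delta\,(1-\bar f)}{g+\bar f}.
\]
As $b_8=-1$, the second equation of \eqref{eq:rho} for $a=1,2$ is now \eqref{eq:E7}.
\end{proof}

\subsection{Okamoto surfaces and translation vectors}\label{sub:geometry}

Let $\cX_\theta$ be the blow-up of $\mathbb P^1\times\mathbb P^1$ at the eight points below, in the order listed. We write $H_f,H_g,E_1,\dots,E_8$ for the usual basis of its Picard lattice, $K$ for the canonical class and $\bullet$ for the intersection form.
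\begin{itemize}
\item For \eqref{eq:E6}, the points are $(b_i,-b_i)$ for $i\le4$, $(\infty,b_5)$, $(\infty,b_6)$, $(-b_7,\infty)$, $(-b_8,\infty)$. The roots $\alpha_0,\dots,\alpha_6$ are
\[
E_3-E_4,\quad E_2-E_3,\quad E_1-E_2,\quad H_f-E_1-E_7,\quad E_7-E_8,\quad H_g-E_1-E_5,\quad E_5-E_6 .
\]
\item For \eqref{eq:E7}, the points are $(b+b_i,b-b_i)$ for $i\le4$ and $(-b_i,b_i)$ for $i\ge5$. The roots $\alpha_0,\dots,\alpha_7$ are
\[
E_7-E_8,\quad E_3-E_4,\quad E_2-E_3,\quad E_1-E_2,\quad H_f-E_1-E_5,\quad E_5-E_6,\quad E_6-E_7,\quad H_g-H_f .
\]
\end{itemize}
We quote two facts about these model surfaces for very general parameters \cite{Sak01}; see also \cite{Sak07,KNY17}. They apply to our parameters, since the normalizations $\delta=-1$ and $b_4=0$ or $b_8=-1$ can be achieved by an affine change of $f$ and $g$.
\begin{enumerate}[(S1)]
\item The surface has a unique effective anti-canonical divisor, of type $A_2^{(1)*}$ or $A_1^{(1)*}$, respectively. The $\alpha_i$ form a basis, of type $E_6^{(1)}$ or $E_7^{(1)}$, of the orthogonal complement $R^\perp$ of its components. The map $\varphi$ lifts to an isomorphism between the surfaces. It acts on $R^\perp$ by $\alpha\mapsto\alpha+n(\alpha)(-K)$ for a fixed nonzero linear form $n$.
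\item A two-form $\omega$ with this polar divisor defines a linear \emph{period map} $\chi:R^\perp\to\mathbb C$, which scales with $\omega$ and is preserved by isomorphisms of pairs $(\cX,\omega)$. If two $(-1)$-curves $C,C'$ meet the same component $D_0$, then $\chi(C-C')=\int_{C'\cap D_0}^{C\cap D_0}\operatorname{res}_{D_0}\omega$.
\end{enumerate}
Take $D_0$ to be the curve $f+g=0$ or $f+g=2b$, respectively, and normalize $\omega$ to have residue $dg$ on it. Each $\alpha_i$ is a difference of two curves among $E_j$ ($j\le4$), $H_f-E_j$ and $H_g-E_j$ ($j\ge5$) that meet $D_0$. Subtracting $g$-coordinates, we find that the periods $\chi_\theta(\alpha_i)$ in the two cases are
\begin{equation}\label{eq:periods}
\begin{gathered}
(b_4-b_3,\ b_3-b_2,\ b_2-b_1,\ b_1+b_7,\ b_8-b_7,\ b_1+b_5,\ b_6-b_5),\\
(b_8-b_7,\ b_4-b_3,\ b_3-b_2,\ b_2-b_1,\ b+b_1+b_5,\ b_6-b_5,\ b_7-b_6,\ -2b).
\end{gathered}
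\end{equation}
As $\theta$ varies, their only relation is $\chi_\theta(-K)=\delta=-1$. So $\chi_\theta$ is injective on $R^\perp\otimes\mathbb Q$ for very general $\theta$.

\begin{theorem}\label{thm:translation}
In either example, let $\psi$ be a composition of elementary transformations that are defined on general systems and preserve the spectral type. Let it send $\theta$ to $\bar\theta$. Then $\psi$ lifts to an isomorphism $\cX_\theta\to\cX_{\bar\theta}$, and
\[
\psi_*\alpha=\alpha+\bigl(\chi_{\bar\theta}(\alpha)-\chi_\theta(\alpha)\bigr)(-K)\qquad\text{for }\alpha\in R^\perp .
\]
\end{theorem}

\begin{proof}
The map $\psi$ is birational and depends rationally on $\theta$. By Theorems~\ref{thm:E6} and~\ref{thm:E7}, $\varphi$ is also a Schlesinger transformation, so $\psi\varphi=\varphi\psi$ by Lemma~\ref{lem:unique}.

Write $\psi=\bar\pi\pi^{-1}$ with birational morphisms $\pi:\mathcal Z\to\cX_\theta$ and $\bar\pi:\mathcal Z\to\cX_{\bar\theta}$, where $\mathcal Z$ is smooth, projective and of least possible Picard number. Suppose that $\bar\pi$ is not an isomorphism. Then it contracts a $(-1)$-curve $E$, which by minimality $\pi$ does not contract. So $\psi$ contracts the curve $C=\pi(E)$. Since $K_{\mathcal Z}-\pi^*K$ is effective and $\pi$-exceptional, $K\bullet C\le K_{\mathcal Z}\bullet E=-1$. By (S1),
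\[
\varphi^k(C)\bullet\alpha=C\bullet\varphi_*^{-k}\alpha=C\bullet\alpha+k\,n(\alpha)\,K\bullet C,
\]
which is unbounded in $k$ for some $\alpha$. Therefore the curves $\varphi^k(C)$ have unbounded bidegree.

On the other hand, by commutativity each $\varphi^k(C)$ is contracted by $\psi$ at the shifted value of $\theta$. A contracted curve is one of the $E_i$, a line at infinity, or a curve on which a denominator of $\psi$ or the numerator of its Jacobian vanishes. Its bidegree is thus bounded independently of $\theta$, a contradiction. Hence $\bar\pi$ is an isomorphism. So is $\pi$, because the Picard numbers agree.

By (S1), $\psi_*$ preserves $R^\perp$ and $\psi^*\bar\omega$ is a constant multiple of $\omega$. So $\chi_{\bar\theta}\circ\psi_*$ is a multiple of $\chi_\theta$, and evaluation at $-K$ shows that they are equal. Thus the injective map $\chi_{\bar\theta}$ takes the value $\chi_\theta(\alpha)$ on both sides of the asserted formula.
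\end{proof}

The translation vector of $\psi$ is therefore the increment of \eqref{eq:periods}. This gives all the vectors found in \cite{DT15}:
\[
\renewcommand{\arraystretch}{1.7}
\begin{array}{c|c|l|l}
\text{surface}&\text{map}&\text{nonzero increments}&\text{translation vector}\\ \hline
A_2^{(1)*}&\ST{1&2\\1&1}& b_5:1;\quad b_7:-1&(0,0,0,-1,1,1,-1)\\
&\varphi& b_7,b_8:1;\quad b_5,b_6:-1&(0,0,0,1,0,-1,0)\\ \hline
A_1^{(1)*}&\ST{1&2\\1&1}& b_1:1;\quad b_5:-1&(0,0,0,-1,0,1,0,0)\\
&\ST{2&3\\1&1\\2&2}& b,b_3,b_4:\tfrac12;\quad b_1,b_2:-\tfrac12&(0,0,1,0,0,0,0,-1)\\
&\ST{2&3\\3&1\\4&2}& b,b_1,b_2:\tfrac12;\quad b_3,b_4:-\tfrac12&(0,0,-1,0,1,0,0,-1)\\
&\varphi& b:1&(0,0,0,0,1,0,0,-2)
\end{array}
\]
The intermediate steps of \cite{DT15}, namely the blow-ups in the coordinates $(x,y)$ and the action on the whole Picard lattice, are not needed.

\section{Conclusion}\label{sec:conclusion}

The evolution of eigenvectors under an elementary Schlesinger transformation of any rank amounts to diagonalizing two block triangular matrices. The standard equations d-$P(A_2^{(1)*})$ and d-$P(A_1^{(1)*})$ are determinant identities for $2\times2$ matrices, and they control the geometry of the remaining transformations. The proof of Theorem~\ref{thm:translation} makes little use of the particular examples. For the spectral type $33,222,111111$, which we have not treated, it should therefore be enough to identify a single Schlesinger transformation with a known equation of symmetry type $E_8^{(1)}$.

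\end{document}
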